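# Density-density interactions and the SYK liquid: rigorous bounds, Green's function and a flat-band realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sachdev-Ye-Kitaev (SYK) model describes a non-Fermi liquid, but its interaction does not commute with the local density. Dieplinger, Bera and Evers gave numerical evidence that the same phase arises from random hopping and a random density-density interaction. We decide this question rigorously in the thermodynamic limit. In their model, at every positive temperature, the local Green's function is bounded by the inverse hopping strength and the local density response by the inverse interaction strength. The first bound is sharp. Both hold along the whole interpolation to the SYK model, except at its endpoint, so the proposed connection to the SYK phase does not exist. We then construct a model that does work. It consists of a non-random hopping term with a flat band and a Gaussian density-density interaction. For a dilute, well separated flat band, we prove that its Green's function and free energy converge to the SYK solution at all temperatures, and that the dilute limit cannot be dropped.

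## I. Introduction

The complex SYK model is the standard solvable example of a metal without quasiparticles [2,3]. It reads

$$H_{\rm cSYK}=\sum_{ijkl}^{N}J_{ijkl}\,c_i^\dagger c_j^\dagger c_kc_l ,\tag{1}$$

with Gaussian couplings of variance $\propto J^2/N^3$, independent up to hermiticity. At zero chemical potential, and with a suitable normalization of $J$, its large-$N$ equations are

$$G(i\omega)^{-1}=i\omega-\Sigma(i\omega),\qquad \mathcal S(\tau)=J^2\mathcal G(\tau)^2\mathcal G(\beta-\tau).\tag{2}$$

Here $\mathcal G$ and $\mathcal S$ are the imaginary-time forms of $G$ and $\Sigma$. The signature of the SYK liquid is the divergence $|G(i\omega)|\sim(J\omega)^{-1/2}$ for $T\lesssim\omega\ll J$.

**Background.** Physical interactions couple densities. Dieplinger, Bera and Evers [1] therefore studied

$$H_{tU}=\sum_{ij}^N t_{ij}c_i^\dagger c_j+\sum_{ij}^N U_{ij}n_in_j .\tag{3}$$

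The Gaussian matrices $t_{ij}$ (complex Hermitian) and $U_{ij}$ (real symmetric) have variances $t^2/64N$ and $U^2/64N$. They also considered the family

$$H(\lambda)=\lambda H_{\rm cSYK}+(1-\lambda)H_{tU}-\mu\sum_in_i .\tag{4}$$

From level statistics for $N\le20$ and the Green's function for $N=12$, they argued that the chaotic region $t\approx U$ belongs to the SYK phase. They left the thermodynamic limit open.

Saddle-point theory gives reasons for doubt. It finds random hopping to be a relevant perturbation of the SYK liquid [4]. Pastor and Dobrosavljević treated essentially the model (3) with replicas and found a metal and an electron glass [5]. Replica theory also limits the static local susceptibility of a quantum paramagnet [6,7]. These arguments presuppose a saddle point and its replica structure.

Flat bands offer another route to SYK couplings, which has been examined numerically and through the statistics of the couplings [8]. The projected couplings are in general correlated, and this can change the infrared physics [9].

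Rigorous results concern the Majorana SYK model itself. Its free energy was obtained at high temperature in Ref. [10] and at all temperatures by He [11]. Schmidhuber and Zlokapa proved concentration of its two-point field by a cavity method [12]. That model has a unique saddle point, whereas (3) is expected to have a glass phase.

**This work.** We prove two results.

Theorem 1 shows that $|G|$ stays bounded in (4) for all $t>0$, $U\ge0$ and $\lambda<1$, uniformly in frequency and temperature. The proof makes no assumption about the phase, so it also covers a glass.

Theorem 2 supplies the link that Ref. [1] was seeking. We place the momenta of a flat band on a Sidon set, that is, a set whose differences are all distinct. A Gaussian density-density interaction then projects onto exactly independent four-index couplings, and we derive (2) for the resulting model.

## II. Method

We write $\langle\cdot\rangle$ for the grand-canonical Gibbs average at fixed $\beta=1/T<\infty$ and $\mathsf E$ for the quenched disorder average. Further, $X(s)=e^{isH}Xe^{-isH}$, and $[\cdot,\cdot\}$ is the graded commutator. A finite positive spectral measure $\rho$ defines

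$$\mathcal G(\tau)=\int\frac{e^{-\epsilon\tau}\rho(d\epsilon)}{1+e^{-\beta\epsilon}},\qquad G(z)=\int\frac{\rho(d\epsilon)}{z-\epsilon}.\tag{5}$$

At fermionic Matsubara frequencies, $G(i\omega)=-\int_0^\beta e^{i\omega\tau}\mathcal G(\tau)d\tau$. The *retarded transform* of a function $r(s)$ is $-i\int_0^\infty e^{izs}r(s)ds$, with ${\rm Im}\,z>0$.

*Class of Hamiltonians.* Group the fermion modes into *units* of at most $d$ modes. A *letter* is a non-random operator on one unit, of norm at most one and of definite fermion parity. We consider

$$H=\sum_ih_i+\sum_A\sigma_A\zeta_AV_A,\tag{6}$$

with independent standard real Gaussians $\zeta_A$ and $\sigma_A\ge0$. The operators $h_i$ and $V_A$ are even and Hermitian, and satisfy three conditions:

- $h_i$ acts on unit $i$, and $\|h_i\|\le C_0$.
- $V_A$ involves at most four units, written $i\in A$. It is a linear combination of products of one letter per unit, with coefficients of total modulus at most $C_0$.
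- The partial expectation in the empty state of unit $i$ vanishes for $h_i$ and for every $V_A$ with $A\ni i$.

The variances obey

$$\sum_{A\ni i}\sigma_A^2\le C_0,\qquad \sum_{A\ni i,j}\sigma_A^2\le\eta^2\quad(i\ne j).\tag{7}$$

For bounded $\mu$, the family (4) is of this form, with sites as units and $\eta^2=O(1/N)$.

*Locality.* A *word* is a product $w=e^{-z_0H}a_1e^{-z_1H}\cdots a_me^{-z_mH}$ with any number of letters $a_r$. Each $z_r$ is nonnegative or purely imaginary, and the nonnegative ones sum to $\beta$. The length of $w$ is $\sum_r|z_r|$. With $Z={\rm Tr}\,e^{-\beta H}$, Hölder's inequality gives $|{\rm Tr}(wX)|\le Z\|X\|$. Define

$$\|X\|_\ell=\sup_{w\text{ of length}\,\le\ell}\big(\mathsf E\,|{\rm Tr}(wX)/Z|^2\big)^{1/2}.\tag{8}$$

**Lemma 1.** *For letters $a,b$ on different units and $\ell+2|s|\le\Lambda$, one has $\|[a(s),b\}\|_\ell\le C\eta$. The constant depends only on $\Lambda,\beta,d,C_0$.*

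The proof is in Appendix A. The lemma is a Gibbs-state relative of the infinite-temperature operator-growth bounds of Ref. [13]. Cavity arguments for Majorana SYK appear in Ref. [12] and, to our knowledge, in the first version of Ref. [11].

From now on we take sequences of models with $\eta\to0$ at fixed $d$ and $C_0$. We write $X\approx0$ if $\|X\|_\ell\to0$ for every $\ell$. This property survives multiplication by a bounded number of letters at bounded real times, because these can be absorbed into $w$. All such estimates below are uniform in the unit labels.

*Classical limit.* Take a family of letters $B_j$, $j\in I$, with $|I|\to\infty$ and at most $C_0$ members on any unit. Its *collective fields* are

$$\Gamma^>(s,s')=\frac1{|I|}\sum_jB_j(s)B_j^\dagger(s'),\qquad \Gamma^<(s,s')=\frac1{|I|}\sum_jB_j^\dagger(s')B_j(s).\tag{9}$$

**Lemma 2.** *Fix countably many such families. Every subsequence has a further subsequence along which $\mathsf E\langle F\rangle\to\mathbb E_\infty F$ for every polynomial $F$ in the collective fields. On the right, $\mathbb E_\infty$ is a classical expectation, and $\Gamma^\gtrless(s,s')$ is replaced by a random function $\gamma^\gtrless(s-s')$. Almost surely,*

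$$\gamma^\gtrless(s)=\int e^{-i\epsilon s}\rho^\gtrless(d\epsilon),\qquad\rho^\gtrless\ge0,\qquad\rho^<=e^{-\beta\epsilon}\rho^>.\tag{10}$$

The proof is in Appendix B. It adapts the central decomposition of equilibrium states [14]. The $\gamma^\gtrless$ are allowed to fluctuate, so no self-averaging is assumed.

*Integration by parts.* Let $D_1$ be the derivative with respect to the coefficient of an operator $V_1$ in $H$, and likewise $D_2$. Then

$$\begin{aligned}D_1a(s)&=i\int_0^sds_1\,[V_1(s_1),a(s)],\\ D_1D_2a(s)&=-\int_0^sds_1\int_0^{s_1}ds_2\,[V_2(s_2),[V_1(s_1),a(s)]]+(1\leftrightarrow2).\end{aligned}\tag{11}$$

Derivatives of $e^{-\beta H}/Z$ only produce integrals of normalized words, multiplied by bounded numbers. Therefore

$$\begin{aligned}\mathsf ED_1\langle X\rangle&=\mathsf E\langle D_1X\rangle+o(1)&&\text{if }X\approx0,\\ \mathsf ED_1D_2\langle X\rangle&=\mathsf E\langle D_1D_2X\rangle+o(1)&&\text{if }X,\,D_1X,\,D_2X\approx0.\end{aligned}\tag{12}$$

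We will apply this only when $X$ contains a graded commutator between different units. The response of the Gibbs state to the disorder then drops out, which is why replicas are not needed.

## III. Analytical Results

We first bound the local response functions of (4). We then construct the flat-band model, compute its Green's function and examine the limits involved.

### A. Bounds on the local response

Let $G_N(z)$ and $\chi_N(z)$ be the retarded transforms of $N^{-1}\sum_j\mathsf E\langle\{c_j(s),c_j^\dagger\}\rangle$ and $N^{-1}\sum_j\mathsf E\langle[n_j(s),n_j]\rangle$.

**Theorem 1.** *Consider (4) with $0\le\lambda<1$ and bounded $\mu$, possibly dependent on $N$. Put $v=(1-\lambda)t/8$ and $u=(1-\lambda)U/4$. For every $T>0$ and ${\rm Im}\,z>0$,*

$$\limsup_{N\to\infty}|G_N(z)|\le\frac1v,\qquad\limsup_{N\to\infty}|\chi_N(z)|\le\frac1u .\tag{13}$$

Both bounds are cases of the following statement, with $(B_j,\kappa)=(c_j,v)$ or $(n_j,u)$. We write $j\nsim k$ when $B_j$ and $B_k$ lie on different units.

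**Proposition.** *Let $B_1,\dots,B_N$ be a family as in (9). Suppose the Gaussian part of (6) contains one of the following terms, with couplings independent of all others:*

*(F) $\sum_{j\nsim k}K_{jk}B_j^\dagger B_k$, with odd $B_j$ and circular complex Gaussians $K_{jk}=K_{kj}^*$;*

*(B) $\sum_{j<k,\,j\nsim k}K_{jk}B_jB_k$, with even Hermitian $B_j$ and real Gaussians $K_{jk}=K_{kj}$.*

*Let the $K_{jk}$, $j<k$, be independent with $\mathsf E|K_{jk}|^2=\kappa^2/N$. Then the retarded transform $g_N$ of $N^{-1}\sum_j\mathsf E\langle[B_j(s),B_j^\dagger\}\rangle$ satisfies $\limsup|g_N(z)|\le1/\kappa$.*

*Proof.* We compute the spectral function of a trial operator built from the field acting on $B_j$, and use that it has a definite sign.

Set $R_{jk}(s,s')=[B_j(s),B_k^\dagger(s')\}$, so that $R_{jk}\approx0$ for $j\nsim k$. Pass to a subsequence as in Lemma 2. Then $N^{-1}\sum_jR_{jj}(s,s')$ is represented by $r(s-s')$, where $r=\gamma^>\pm\gamma^<$ and the upper sign refers to (F). Let $g$ be the retarded transform of $r$. Since $g_N\to\mathbb E_\infty g$, it suffices to prove $\kappa|g|\le1$ almost surely.

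**Step 1: derivatives.** Let $D_{jk}$ be the derivative belonging to $V_{jk}=B_j^\dagger B_k$. In both cases,

$$\mathsf E[K_{kj}\Phi]=\frac{\kappa^2}N\,\mathsf E[D_{jk}\Phi],\qquad [V_{jk}(s_1),B_l(s)]\approx-R_{lj}(s,s_1)B_k(s_1)\quad(k\nsim l).\tag{14}$$

Take $j,k,l$ on three different units and insert (14) in (11). For $R_{kl}=R_{kl}(s,0)$ this gives $D_{kj}R_{kl}\approx0$, $D_{jl}R_{kl}\approx0$, and

$$\begin{aligned}D_{kl}R_{kl}&\approx-i\int_0^sds_1\,R_{kk}(s,s_1)R_{ll}(s_1,0),\\ D_{kj}D_{jl}R_{kl}&\approx-\int_0^sds_1\int_0^{s_1}ds_2\,R_{kk}(s,s_1)R_{jj}(s_1,s_2)R_{ll}(s_2,0).\end{aligned}\tag{15}$$

In the second line, only the ordering with $V_{kj}$ in the inner commutator contributes.

**Step 2: trial operator.** For real $\xi$ and a polynomial $F$ in the collective fields, put

$$Y_j=\Big(\sum_{k\nsim j}K_{jk}B_k-\xi B_j\Big)F .$$

Each unit has weight $O(1/N)$ in (9). By Lemma 1 and (11), $F$ therefore commutes with time-evolved letters up to terms $\approx0$, and its first two derivatives are $\approx0$. Hence

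$$[B_k(s)F(s),F^\dagger B_l^\dagger\}\approx F^\dagger F(s)R_{kl},$$

and its first two derivatives are likewise $\approx F^\dagger F(s)$ times those of $R_{kl}$.

Expand $[Y_j(s),Y_j^\dagger\}$. For the terms linear in $K$ use (14). For the quadratic ones use

$$\mathsf E[K_{jk}K_{lj}\Phi]=\frac{\kappa^2}N\delta_{kl}\,\mathsf E\Phi+\frac{\kappa^4}{N^2}\,\mathsf E[D_{kj}D_{jl}\Phi].$$

In the last term, pairs $k,l$ on a common unit contribute $O(1/N)$ after summation. To all other pairs we apply (12) and (15). With $(r*r)(s)=\int_0^sr(s-s_1)r(s_1)ds_1$, the result is

$$\begin{aligned}&\frac1N\sum_j\mathsf E\langle[Y_j(s),Y_j^\dagger\}\rangle\to\mathbb E_\infty\big[|F|^2r_\xi(s)\big],\\ &r_\xi=(\kappa^2+\xi^2)\,r+2i\xi\kappa^2\,r*r-\kappa^4\,r*r*r .\end{aligned}\tag{16}$$

For all $s$, the left side is bounded by $N^{-1}\sum_j\mathsf E\langle Y_jY_j^\dagger+Y_j^\dagger Y_j\rangle$. This is $O(1)$ by the same integration by parts, so the retarded transforms converge too. The transform of $r_\xi$ is

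$$g_\xi=g\,\big[\kappa^2+(\kappa^2g-\xi)^2\big].\tag{17}$$

**Step 3: sign.** For any operator $Y$, the Lehmann representation reads $\langle[Y(s),Y^\dagger\}\rangle=\int e^{-i\epsilon s}\nu(d\epsilon)$, with $\nu=(1\pm e^{-\beta\epsilon})m$ and $m\ge0$.

In case (F), $\nu\ge0$. The retarded transform then has nonpositive imaginary part for ${\rm Im}\,z>0$.

In case (B), $r$ and $r_\xi$ are odd in $s$, so we may replace the left side of (16) by its odd part. This part has retarded transform $\int\epsilon\,\nu(d\epsilon)/(z^2-\epsilon^2)$, where $\epsilon\nu\ge0$. Its imaginary part is nonpositive in the open first quadrant, and we take $z$ there.

In both cases, $\mathbb E_\infty[|F|^2\,{\rm Im}\,g_\xi]\le0$ for all $F$. Polynomials are dense in $L^2$, so ${\rm Im}\,g_\xi\le0$ almost surely. This holds simultaneously for rational $\xi$, and by continuity for all real $\xi$. Choosing $\xi=2\kappa^2{\rm Re}\,g$ in (17) gives

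$$\kappa^2\,(1-\kappa^2|g|^2)\,{\rm Im}\,g\le0 .\tag{18}$$

By (10), the same representations apply to $g$ itself, and show that ${\rm Im}\,g<0$ unless $g=0$. Hence $\kappa|g|\le1$. In case (B), continuity and $g(-z^*)=g(z)^*$ extend this to the upper half-plane. ∎

*Consequences.* The first bound in (13) is sharp. For $U=\lambda=0$, the semicircle law gives $|G|\to1/v$ as $z$ approaches the band.

Because the bound does not depend on $T$, it survives $T\to0$. A law $|G(i\omega)|\ge c(J\omega)^{-1/2}$ can hold only for $\omega\ge c^2v^2/J$. The SYK divergence is thus absent for every $t>0$ and $\lambda<1$. In region I of Ref. [1], where $t\gtrsim U$ and the matched SYK scale $J$ is of order $v$, there is not even a parametrically wide intermediate window.

This does not conflict with the stability of SYK against hopping that vanishes as $N\to\infty$ [15].

### B. A flat-band model

Take $n$ rings $x=1,\dots,n$, each with $L$ sites $p$. Choose $M\ge2$ momenta $\mathcal K=\{k_1,\dots,k_M\}\subset\mathbb Z_L$ such that the differences $k_a-k_b$, $a\ne b$, are all distinct. An example is $\{0,1,3\}\subset\mathbb Z_7$.

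For every prime $q$, Singer's theorem provides such a set of size $q+1$ with $L=q^2+q+1$ [16]. Taking subsets, we can arrange $L=O(M^2)$ for every $M$. Our model is

$$H_{\rm fb}=\Delta\sum_x\sum_{k\notin\mathcal K}c^\dagger_{xk}c_{xk}+\sum_{x<y}\sum_{p,p'}U^{xy}_{pp'}\,\delta n_{xp}\,\delta n_{yp'} .\tag{19}$$

Here $c_{xk}$ are the plane-wave modes of ring $x$, and $\delta n_{xp}=n_{xp}-L^{-1}\sum_{p'}n_{xp'}$. The $U^{xy}_{pp'}$ are independent real Gaussians of variance $J^2L^2/(nM^3)$.

This Hamiltonian has the form (3). Its hopping is translation invariant on each ring, and its interaction commutes with every local density. The flat band contains a fraction $M/L$ of all states.

Write $f_{xa}=c_{xk_a}$, and let $P$ project onto the states with an empty upper band. Under this projection, $\delta n_{xp}$ becomes

$$\delta\tilde n_{xp}=\frac1L\sum_{a\ne b}e^{2\pi i(k_b-k_a)p/L}f_{xa}^\dagger f_{xb}.$$

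Since $P$ factorizes over rings, the projected Hamiltonian is

$$\tilde H=\sum_{x<y}\sum_{a\ne b}\sum_{c\ne d}J^{xy}_{abcd}\,f_{xa}^\dagger f_{xb}f_{yc}^\dagger f_{yd},\tag{20}$$

$$J^{xy}_{abcd}=\frac1{L^2}\sum_{p,p'}U^{xy}_{pp'}\,e^{2\pi i[(k_b-k_a)p+(k_d-k_c)p']/L}.$$

The product of two Fourier coefficients has nonzero mean only if their wave vectors are opposite. By the Sidon property, this happens only for $J^{xy}_{abcd}$ and its conjugate $J^{xy}_{badc}$. The couplings are therefore exactly independent circular Gaussians, up to hermiticity, with variance $\sigma^2=J^2/(nM^3)$. No one-body term is generated.

The model (20) resembles the magnet of Sachdev and Ye [2], but it has an independent coupling for each combination of flavors.

### C. Green's function

**Theorem 2.** *For every $T>0$, Eq. (2) has exactly one solution $\mathcal G_*$ of the form (5) with a probability measure $\rho_*$. For $0<\tau<\beta$,*

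$$\lim_{n,M\to\infty}\ \lim_{\Delta\to\infty}\ \frac1{nM}\sum_{x,p}\mathsf E\big\langle e^{\tau H_{\rm fb}}c_{xp}e^{-\tau H_{\rm fb}}c_{xp}^\dagger\big\rangle=\mathcal G_*(\tau).\tag{21}$$

*Here $n$ and $M$ may diverge at any relative rate. In the same limit, the mean free energy per flat-band orbital tends to the SYK value $f_*$, given by*

$$-\beta f_*=\ln2-\int_0^\beta e_*(\beta')\,d\beta',\qquad e_*(\beta)=\frac12\int\frac{\epsilon\,\rho_*(d\epsilon)}{1+e^{\beta\epsilon}}.$$

*At all positive fermionic Matsubara frequencies,*

$$\frac1{\omega+42\sqrt{J\omega}}\le|G_*(i\omega)|\le\frac{13}{\sqrt{J\omega}} .\tag{22}$$

*Proof.* **Step 1: reduction.** At fixed $n,M$ and $\tau>0$, degenerate perturbation theory gives $e^{-\tau H_{\rm fb}}\to Pe^{-\tau\tilde H}$ as $\Delta\to\infty$. The inner limit in (21) is thus the orbital-averaged Green's function of $\tilde H$.

Take single orbitals as units. Each orbital occurs in $O(nM^3)$ terms of (20), and each pair in $O(nM^2)$ terms. Hence (7) holds with $\eta^2=O(J^2/M)$, uniformly in $n$.

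Apply Lemma 2 to the families $\{f_{xa}\}_a$, one for each $x$. We obtain random probability measures $\rho_x=\rho_x^>+\rho_x^<$ and functions $r_x=\gamma_x^>+\gamma_x^<$. The sequence $(\rho_x)$ is exchangeable, because the ensemble is invariant under permutations of the rings.

**Step 2: equation of motion.** Put $f=f_{xa}$ and $R(s)=\{f(s),f^\dagger\}$. With $J^{yx}_{cdab}=J^{xy}_{abcd}$,

$$i\,\partial_sR(s)=\sum_{y\ne x}\sum_{b\ne a}\sum_{c\ne d}J^{xy}_{abcd}\,\{O(s),f^\dagger\},\qquad O=f_{xb}f_{yc}^\dagger f_{yd}.\tag{23}$$

Each anticommutator on the right is $\approx0$. The conjugate coupling multiplies $O^\dagger f$ in $\tilde H$. By (11) and Lemma 1, the corresponding derivative is

$$D\{O(s),f^\dagger\}\approx-i\int_0^sds_1\,\{O(s),O^\dagger(s_1)\}\,R(s_1).$$

Multiply (23) by a polynomial $F$ in the collective fields, take $\mathsf E\langle\cdot\rangle$ and integrate by parts using (12). There are $(n-1)M(M-1)^2$ terms, each of weight $\sigma^2$. The total weight tends to $J^2$, and the total error is $o(1)$.

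By Lemma 1 we may regroup $O(s)O^\dagger(s_1)$ and $O^\dagger(s_1)O(s)$ orbital by orbital. Averaging over $a,b,c,d$ then produces collective fields, and the restrictions on these indices cost $O(1/M)$. By symmetry, all rings $y\ne x$ that do not occur in $F$ contribute equally. The remaining rings contribute $O(1/n)$. For every $y\ne x$ absent from $F$, we conclude that

$$\mathbb E_\infty\Big[F\Big(r_x(s)-1+\int_0^s(\varsigma_{xy}*r_x)(s')\,ds'\Big)\Big]=0,\tag{24}$$

$$\varsigma_{xy}(s)=J^2\big[\gamma_x^>(s)\gamma_y^>(s)\gamma_y^<(-s)+\gamma_x^<(s)\gamma_y^<(s)\gamma_y^>(-s)\big].$$

By (10), the two terms of $\varsigma_{xy}$ are Fourier transforms of positive measures whose ratio is $e^{-\beta\epsilon}$. The imaginary-time form (5) of their sum is $J^2\mathcal G_x(\tau)\mathcal G_y(\tau)\mathcal G_y(\beta-\tau)$.

**Step 3: closing the equation.** By de Finetti's theorem, the empirical distribution of the $\rho_y$ converges almost surely to a random law $\Pi$. Conditionally on $\Pi$, the $\rho_y$ are independent with that law.

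Average (24) over more and more rings $y$. Since $F$ is arbitrary, the averaged bracket vanishes almost surely. Its retarded transform gives, for all $x$,

$$\begin{aligned}&G_x(z)^{-1}=z-\Sigma_x(z),\qquad\mathcal S_x(\tau)=\mathcal D(\tau)\,\mathcal G_x(\tau),\\ &\mathcal D(\tau)=J^2\int\Pi(d\rho)\,\mathcal G_\rho(\tau)\,\mathcal G_\rho(\beta-\tau).\end{aligned}\tag{25}$$

The function $\mathcal D$ is nonnegative, symmetric under $\tau\to\beta-\tau$, and the same for all rings.

**Step 4: uniqueness.** Let $(G_1,\Sigma_1)$ and $(G_2,\Sigma_2)$ both satisfy the Dyson equation. Their differences obey $\delta G=G_1G_2\,\delta\Sigma$, so Parseval's identity gives

$$\int_0^\beta\delta\mathcal G\,\delta\mathcal S\,d\tau=T\sum_\omega G_1G_2\,|\delta\Sigma|^2 .$$

The two pairs therefore coincide if $G_1G_2<0$ at all Matsubara frequencies and $\delta\mathcal G\,\delta\mathcal S\ge0$ at all times. We use this three times.

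1. Compare $\mathcal G_x(\tau)$ with $\mathcal G_x(\beta-\tau)$. The latter solves (25) with the same $\mathcal D$ and has transform $-G_x^*$. Here $G_1G_2=-|G_x|^2$ and $\delta\mathcal S=\mathcal D\,\delta\mathcal G$. So $\mathcal G_x$ is particle-hole symmetric, and $G_x(i\omega)=-i\,{\rm sgn}(\omega)|G_x(i\omega)|$.
2. Compare two rings. Now $G_xG_y<0$, and again $\delta\mathcal S=\mathcal D\,\delta\mathcal G$. All $\mathcal G_x$ are equal, so $\Pi$ is a point mass and (25) becomes (2).
3. Compare any two solutions of (2). Both are symmetric by the first argument, so $\delta\mathcal S=J^2\delta(\mathcal G^3)$ has the sign of $\delta\mathcal G$. They coincide.

The last item, uniqueness for the symmetric equation, is known from Ref. [11].

Thus $\rho_x=\rho_*$ almost surely, for every subsequence. By Lévy's continuity theorem, the mean spectral measure $\bar\rho$ converges weakly to $\rho_*$. This proves (21).

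**Step 5: thermodynamics.** The identity $\sum_{x,a}f_{xa}^\dagger[f_{xa},\tilde H]=2\tilde H$ gives

$$\frac{\mathsf E\langle\tilde H\rangle}{nM}=\frac12\int\frac{\epsilon\,\bar\rho(d\epsilon)}{1+e^{\beta\epsilon}}.$$

By (B1), $\bar\rho$ has a bounded second moment, uniformly on bounded intervals of $\beta$. The energy therefore converges boundedly to $e_*$, and integration over $\beta$ gives $f_*$. Equation (26) below transfers this to $H_{\rm fb}$. The bounds (22) are proved in Appendix C. ∎

### D. Role of the gap and of the dilute limit

*Finite gap.* For the free energy, $\Delta$ need not grow with the number of rings. In this paragraph, constants may depend on $M$ and $\beta$.

Write $H_{\rm fb}=\Delta N_{\rm ex}+V$, where $N_{\rm ex}$ counts upper-band particles. Label the sites by $i=(x,p)$, and regard $U$ as a symmetric matrix. We have $\delta n_i-\delta\tilde n_i=E_i+E_i^\dagger$, where $E_i$ is a sum of bilinears $c^\dagger_{xk}c_{xk'}$ with $k'\notin\mathcal K$. Hence $\sum_iE_i^\dagger E_i\le CN_{\rm ex}$.

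With $Q_j=(\delta n_j+\delta\tilde n_j)/2$,

$$V-\tilde H=\sum_{ij}U_{ij}\,(Q_jE_i+E_i^\dagger Q_j).$$

In any state, the Cauchy-Schwarz inequality bounds the expectation of this operator by $C\|U\|(n\langle N_{\rm ex}\rangle)^{1/2}$. Therefore

$$\pm(V-\tilde H)\le\tfrac12\Delta N_{\rm ex}+Cn\|U\|^2/\Delta .\tag{26}$$

The standard norm bound for Gaussian matrices gives $\mathsf E\|U\|^2\le C$, and $\tilde H$ commutes with $N_{\rm ex}$. The mean free energies per orbital of $H_{\rm fb}$ and $\tilde H$ thus differ by $O(1/\Delta)$, uniformly in $n$.

At any given temperature and accuracy, one can consequently fix a finite $M$ and a finite $\Delta$ such that (19) has the SYK free energy to that accuracy as $n\to\infty$.

*Finite $M$.* The limit $M\to\infty$ cannot be dropped. Fix $M$ and take whole rings as the units of $\tilde H$, so that $\eta^2=O(1/n)$. Use the Hermitian operators

$$(f_{xa}^\dagger f_{xb}+{\rm h.c.})/\sqrt2,\qquad(if_{xa}^\dagger f_{xb}+{\rm h.c.})/\sqrt2,\qquad a<b.$$

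This is a unitary change of basis among the bilinears. It brings (20) to the form (B), with $\kappa^2=\sigma^2nM(M-1)\ge J^2/2M$.

Let $\tilde\chi$ be the retarded transform of $\mathsf E\langle[(f_{xa}^\dagger f_{xb})(s),f_{xb}^\dagger f_{xa}]\rangle$, averaged over $x$ and $a\ne b$. Up to normalization, this is the local density response. The Proposition gives

$$\limsup_{n\to\infty}|\tilde\chi(z)|\le\sqrt{2M}/J .\tag{27}$$

For $M\to\infty$, by contrast, the commutator factorizes as in Step 2. At bosonic Matsubara frequencies $\nu>0$, $\tilde\chi$ then tends to the SYK response $\chi_*(i\nu)=-\int_0^\beta e^{i\nu\tau}\mathcal G_*^2\,d\tau$.

Parseval's identity and (22) give $\int_0^\beta\mathcal G_*^2\,d\tau\ge(c\ln\beta J-C)/J$. Equation (C1) gives $\int_0^\beta(1-\cos2\pi T\tau)\,\mathcal G_*^2\,d\tau\le C/J$. So, with absolute constants $c,C>0$,

$$|\chi_*(2\pi iT)|\ge\frac{c\ln(J/T)-C}{J}.\tag{28}$$

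At fixed $M$, Eqs. (27) and (28) force the density response to leave its SYK form once $T<Je^{-C'\sqrt M}$. A scale of this form is known from replica theory as the glass temperature of the Sachdev-Ye magnet [7].

The same comparison applies to the model (3). If its density response matches $\chi_*$ within a fixed factor, then (13) and (28) require $\ln(J/T)\le C(1+J/u)$. For $J\lesssim U$ this excludes a parametrically wide SYK regime, however small $t$ is.

## IV. Summary and Conclusion

We have determined whether the SYK liquid arises in two models with density-density interactions. Our findings are as follows.

(i) In the model of Ref. [1], the Green's function and the density response obey the bounds (13). The SYK divergence is absent along the interpolation (4) for every $t>0$ and $\lambda<1$.

(ii) The flat-band model (19) has the SYK Green's function and free energy at all temperatures, in the limit of Theorem 2. This includes the exponent $1/2$, by (22).

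(iii) At a fixed flat-band fraction, the SYK form of the density response of (20) breaks down at a nonzero temperature.

The results have three limitations. First, we take the thermodynamic limit before $T\to0$, which is the order that defines the SYK liquid; the finite-size ground states computed in Ref. [1] are not covered. Second, we prove nothing about level statistics, and the random-matrix behavior found there is compatible with Theorem 1. Third, Eq. (21) takes $\Delta\to\infty$ first; a size-independent gap has been treated only for the free energy.

Table I places these results in the literature.

| References | Model | Method | Outcome |
|---|---|---|---|
| [10–12] | Majorana SYK | rigorous | free energy; Schwinger-Dyson limit [11,12] |
| [4] | SYK-type interaction with hopping | saddle point | Fermi liquid at low $T$ |
| [5] | random hopping, density interaction | replicas | metal and glass |
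| [1] | Eqs. (3), (4) | exact diagonalization | SYK phase suggested |
| [8] | projected interactions | numerics, coupling statistics | SYK-like couplings |
| This work | Eqs. (3), (4) | rigorous | SYK phase excluded |
| This work | Eq. (19) | rigorous | SYK limit proved |

*Table I. Related models and the status of their SYK behavior.*

## Appendix A: Proof of Lemma 1

The class (6), (7) with given $d,C_0,\eta$ is closed under deleting a unit together with all terms that involve it. Fix $\Lambda$. For $0\le s\le(\Lambda-\beta)/2$, let $\delta(s)$ be the supremum of $\|[a(s'),b\}\|_{\Lambda-2|s'|}$ over this class, over letters on different units, and over $|s'|\le s$. Clearly $\delta\le2$. We treat positive times; negative times are identical.

Let $b$ act on unit $i$ and $a$ on unit $j\ne i$. Write $H=H'+h_i+W$, where $W=\sum_{A\ni i}\sigma_A\zeta_AV_A$, and put $a'(s)=e^{isH'}ae^{-isH'}$. Then $[a'(s),b\}=0$, and

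$$a(s)-a'(s)=i\int_0^sds_1\,e^{i(s-s_1)H}\,[W,a'(s_1)]\,e^{-i(s-s_1)H}.$$

For a word $w$ of length at most $\Lambda-2s$, the trace ${\rm Tr}(w[a(s),b\})$ is thus a sum of two terms $\pm i\int_0^sds_1{\rm Tr}(w_1[W,a'(s_1)])$. Each word $w_1$ has length at most $\Lambda-2s_1$.

Let $Z'$ be the partition function of $H'$ without unit $i$. Apply Peierls' inequality to the eigenstates of $H'$ with unit $i$ empty. The terms $h_i$ and $W$ have zero expectation in these states, so $Z\ge Z'$ for every sample. For an upper bound we may therefore divide by $Z'$ instead of $Z$.

Expand all exponentials in $w_1$ in Dyson series in $W$. The term of order $m$ is an integral, over a domain of volume at most $\Lambda^m/m!$, of

$$X_m=\sum_{A_0,\dots,A_m\ni i}\ \prod_{r=0}^m\sigma_{A_r}\zeta_{A_r}\ \mathcal T(A_0,\dots,A_m).$$

Here $\mathcal T$ is a trace, divided by $Z'$, that contains $[V_{A_0},a'(s_1)]$ and $V_{A_1},\dots,V_{A_m}$. It is independent of all $\zeta_A$ with $A\ni i$.

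Expand the $V_A$ in letters. The graded Leibniz rule turns the commutator into terms that each contain one bracket $[b_k,a'(s_1)\}$, where $b_k$ is a letter on a unit $k\in A_0\setminus\{i\}$. The operators on unit $i$ factor out of the trace up to a sign, and contribute at most $2^de^{\beta C_0}$.

What remains is this bracket inside a word for $H'$ of length at most $\Lambda-2s_1$. Its root mean square is at most $\delta(s_1)$ if $k\ne j$, and at most $2$ if $k=j$. Hence

$$(\mathsf E|\mathcal T|^2)^{1/2}\le C^{m+1}\theta_{A_0},\qquad\theta_A=\delta(s_1)+\mathbf 1_{j\in A}.$$

All mixed moments of the $\zeta_A$ are nonnegative. The Cauchy-Schwarz inequality for $\mathcal T$, followed by Wick's theorem, gives

$$\begin{aligned}\mathsf E|X_m|^2&\le C^{2m+2}\,\mathsf E\Big[\Big(\sum_{A\ni i}\sigma_A\theta_A\zeta_A\Big)^2\Big(\sum_{A\ni i}\sigma_A\zeta_A\Big)^{2m}\Big]\\ &\le C^{2m+2}\,(2m+1)!!\;C_0^m\,\big(2C_0\delta(s_1)^2+2\eta^2\big).\end{aligned}$$

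The series $\sum_mx^m\sqrt{(2m+1)!!}/m!$ converges for every $x$. Minkowski's inequality therefore yields

$$\delta(s)\le C\int_0^s\big(\delta(s_1)+\eta\big)\,ds_1 .$$

By Gronwall's inequality, $\delta(s)\le\eta\,(e^{Cs}-1)$. ∎

## Appendix B: Proof of Lemma 2

Each unit has vanishing weight in (9). By Lemma 1, a collective field therefore commutes, up to terms $\approx0$, with every time-evolved letter and every other collective field.

*Regularity.* We have $\dot a=i[h_i,a]+i\sum_{A\ni i}\sigma_A\zeta_A[V_A,a]$ for a letter on unit $i$. Let $X$ be a product of boundedly many letters at bounded times. Two integrations by parts give $|\mathsf E[\zeta_A\zeta_{A'}\langle X\rangle]|\le C(\delta_{AA'}+\sigma_A\sigma_{A'})$, and one gives $|\mathsf E[\zeta_A\langle X\rangle]|\le C\sigma_A$. Summing with (7), we obtain

$$|\mathsf E\langle X'\rangle|\le C\tag{B1}$$

for any such product $X'$ in which two letters carry a time derivative. In particular, the collective fields are locally Lipschitz in both times, in the norm $(\mathsf E\langle X^\dagger X\rangle)^{1/2}$.

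*Stationarity.* Let $\Gamma$ be a collective field, and $\Gamma_s=e^{isH}\Gamma e^{-isH}$. There is a positive measure $m$ with

$$\mathsf E\langle\Gamma^\dagger\Gamma_s\rangle=\int e^{i\epsilon s}\,m(d\epsilon),\qquad\mathsf E\langle\Gamma_s\Gamma^\dagger\rangle=\int e^{i\epsilon s}e^{-\beta\epsilon}\,m(d\epsilon).$$

Both measures have mass at most one, and the difference of their Fourier transforms tends to zero for every $s$. So $(1-e^{-\beta\epsilon})m\to0$ against smooth compactly supported functions. The mass of $m$ on any compact set avoiding zero thus vanishes in the limit. By (B1), $m$ also has a bounded second moment. It follows that

$$\mathsf E\langle(\Gamma_s-\Gamma)^\dagger(\Gamma_s-\Gamma)\rangle=\int|e^{i\epsilon s}-1|^2\,m(d\epsilon)\to0 .$$

*The limit.* Choose a subsequence along which all moments of the fields at rational times converge. The limit is a positive functional on a commutative $*$-algebra. Its generators are bounded, since $\langle F^\dagger\Gamma^\dagger\Gamma F\rangle\le\langle F^\dagger F\rangle$. By the spectral theorem, it is the expectation for a family of bounded complex random variables.

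By stationarity, these variables depend only on time differences. By regularity, $\mathbb E_\infty|\gamma(s)-\gamma(s')|^2\le C|s-s'|^2$ locally. Kolmogorov's criterion provides continuous versions, and the Lipschitz bound extends the convergence of moments to all real times.

The kernels (9) are positive definite as operators. Testing with $\langle F^\dagger\cdots F\rangle$ shows that the $\gamma^\gtrless$ are almost surely positive definite. Bochner's theorem gives the measures $\rho^\gtrless$.

*Detailed balance.* The Fourier transforms in $s$ of $\langle B_j^\dagger FB_j(s)\rangle$ and $\langle B_j(s)B_j^\dagger F\rangle$ differ exactly by the factor $e^{-\beta\epsilon}$. Average over $j$ and the disorder, commute $F$ through, and take the limit. For every smooth compactly supported $\varphi$,

$$\mathbb E_\infty\Big[F\int\varphi\,\big(d\rho^<-e^{-\beta\epsilon}d\rho^>\big)\Big]=0 .$$

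As $F$ is arbitrary, (10) follows. ∎

## Appendix C: Frequency scaling

By Step 4 of Theorem 2, the spectral measures of $G_*$ and $\Sigma_*$ are even. Hence $\mathcal G_*$ decreases on $[0,\beta/2]$, and there $\mathcal G_*(\tau)\le\int e^{-|\epsilon|\tau}\rho_*(d\epsilon)$. At a positive Matsubara frequency, $|G_*|=1/(\omega+|\Sigma_*|)$.

Since $\omega^2/(\omega^2+\epsilon^2)\ge e^{-|\epsilon|/\omega}$, we have $\omega|G_*|\ge\mathcal G_*(1/\omega)$. In the same way, $\omega|\Sigma_*|\ge J^2\mathcal G_*(1/\omega)^3$. The inequality $|G_*||\Sigma_*|\le1$ then gives $\mathcal G_*(1/\omega)\le\sqrt{\omega/J}$.

For $0<\tau\le\beta/2$, the interval $[1/\tau,3/\tau]$ contains a Matsubara frequency. By monotonicity,

$$\mathcal G_*(\tau)\le\sqrt{3/(J\tau)}.\tag{C1}$$

Now $|G_*|=2\int_0^{\beta/2}\mathcal G_*\sin\omega\tau\,d\tau$. Because $\mathcal G_*$ is positive and decreasing, the range $\tau>\pi/\omega$ contributes a nonpositive amount. So $|G_*|\le4\sqrt{3\pi/(J\omega)}$. Finally,

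$$|\Sigma_*|\le2\cdot3^{3/2}\sqrt J\int_0^\infty\tau^{-3/2}\min(1,\omega\tau)\,d\tau=8\cdot3^{3/2}\sqrt{J\omega}.$$

These two estimates give (22). ∎
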